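\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\cantor}{{}^{\mathbb N}2}
\newcommand{\U}{\mathcal U}
\newcommand{\Pl}{\mathcal P}
\newcommand{\cont}{\mathfrak c}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\ZF}{\textup{\textsf{ZF}}}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\supp}{supp}

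\title{Locally finite maximal cofinitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kastermans obtained a locally finite maximal cofinitary group from Martin's Axiom. We construct one in $\ZFC$, by adapting the method of coding and surgery which Horowitz and Shelah, and Schrittesser, developed for definable maximal cofinitary groups. In fact we obtain $2^{\cont}$ pairwise non-conjugate such groups, all residually finite and highly transitive.
\end{abstract}

\maketitle

A group of permutations of a countably infinite set is \emph{cofinitary} if the identity is its only element with infinitely many fixed points. It is a \emph{maximal cofinitary group}, or MCG, if no strictly larger group of permutations of that set is cofinitary. A group is \emph{locally finite} if all its finitely generated subgroups are finite.

Cameron's survey \cite{cameron} is the standard introduction to cofinitary groups. Zorn's lemma produces MCGs in abundance, but tells us very little about them. By results of Truss and Adeleke \cite{truss,adeleke} they are uncountable. Kastermans showed that they have only finitely many orbits \cite{kastermans-iso}, and that they are never contained in a $K_\sigma$ set \cite{kastermans-complexity}.

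\medskip

This paper is about the algebraic structure of MCGs. An abelian cofinitary group with an infinite orbit is countable, so by the results just quoted no MCG is abelian. At the other extreme, the usual way to build an MCG is to adjoin generators which satisfy no relations, and this leads to free groups and free products. Can an MCG avoid free subgroups altogether? Can it be a torsion group?

Kastermans \cite{kastermans-iso} proved that the answer is consistently yes: under Martin's Axiom there is a locally finite MCG. To my knowledge it has remained open whether such a group exists in $\ZFC$. Zorn's lemma only gives a group which is maximal among the \emph{locally finite} cofinitary groups, and there is no evident reason why one could not adjoin to it an element of infinite order.

\medskip

A way to build MCGs without any forcing axiom was found by Horowitz and Shelah \cite{hs-med,hs-mcg}, and simplified by Schrittesser \cite{schrittesser}. Every permutation $f$ is given a generator of its own, labelled by a branch of the binary tree. This generator is altered, by ``surgery'', so as to agree with $f$ infinitely often. The places where surgery happens are read off from the branch, so that continuum many operations can be carried out without disturbing each other. The permutations for which surgery would do harm turn out to be ``caught'' by the group already.

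The purpose of that work was definability, and the method has since been used to build other definable maximal objects; see e.g.\ \cite{mcdonald,schembecker-prod}. The groups in \cite{schrittesser,mejak-schrittesser} are free. Schembecker \cite{schembecker-iso} has obtained definable MCGs which are direct products of a free group and a finite group. Here we put the method to a different use, and remove Martin's Axiom from Kastermans' theorem.

\begin{itheorem}[$\ZFC$]\label{t.main}
There is a locally finite maximal cofinitary group. In fact there are $2^{\cont}$ pairwise non-conjugate maximal cofinitary groups which are locally finite, residually finite and highly transitive.
\end{itheorem}

In particular, $\ZFC$ proves that an MCG can be amenable, and that it can be a torsion group. Remark~\ref{r.comparison} says which parts of the proof come from \cite{hs-mcg,schrittesser}. Our groups are not definable: we use an ultrafilter and a well-ordering of the reals. Whether this is necessary is left open in Section~\ref{s.question}.

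\subsection*{Some notation}
We write $S(X)$ for the group of permutations of $X$, ${}^n2$ for the set of binary sequences of length $n$, and $\cont$ for the cardinality of $\cantor$. For $Y\subseteq\cantor$ let $Y\res n=\{y\res n : y\in Y\}$. Intervals such as $[s,t]$ and $(s,t]$ consist of natural numbers. \emph{Almost all} means all but finitely many.

Fix a non-principal ultrafilter $\U$ on $\nat$, and call $Z\subseteq\nat$ \emph{small} if $Z\notin\U$. Any sequence of pairwise disjoint sets has a subsequence with small union: take the terms of even index or those of odd index. Fix also a bijection $\#$ from the finite binary sequences to $\nat$, and for $x\in\cantor$ let
\[
D(x)=\{\#(x\res n) : n\in\nat\}.
\]
These sets are infinite, and $D(x)\cap D(y)$ is finite when $x\neq y$.

\section{A $\ZFC$ recipe for locally finite maximal cofinitary groups}\label{s.recipe}

In a cofinitary group, a relation which holds at infinitely many points holds everywhere. So a generator of a locally finite cofinitary group cannot simply be changed at a few points, as it can in the free case. Here is an outline of how we get around this.

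\begin{enumerate}[label={[S\arabic*]}]
\item We cut the underlying set into finite blocks $W_n=F_0\times\dots\times F_n$, where the $F_j$ are finite groups. By default a generator acts on each block by left multiplication. What it does in coordinate $j$ is a \emph{record} of what it did on the blocks below $j$. Thus a word which moves some point will move every point of the later blocks.
\item Surgery moves whole fibres instead of single points. It preserves some coordinates, up to a right translation, and resets the others. The generator being operated on acts trivially in the coordinates which are reset; we say it is \emph{asleep} there. In these coordinates fewer generators are at work, and this allows us to bound orbits by induction on the number of generators.
\item Each generator sleeps on a small set. So finitely many generators are always awake together at some large $j$, where their behaviour so far is recorded in full.
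\item The generator in charge of $f$ has a code $x$, and its surgery starts from blocks $W_s$ with $s\in D(x)$. Either we can safely make it agree with $f$ infinitely often, or $f$ is caught, in most coordinates, by an element $w$ which we already have. In the second case we make the generator commute with $w^{-1}f$ at infinitely many points, but not everywhere.
\end{enumerate}

\subsection{Ground-work: Blocks which record the past}

Starting from $\Omega_0=\emptyset$, define
\[
F_n=\prod_{S\subseteq{}^n2}S(\Omega_n),\qquad W_n=F_0\times\dots\times F_n,\qquad \Omega_{n+1}=\Omega_n\cup W_n .
\]
The \emph{blocks} $W_n$ are pairwise disjoint finite groups, and we call $n$ the \emph{level} of $W_n$. Our groups will act on the countably infinite set $\Omega=\bigcup_nW_n$. For $n\geq2$ we have $|\Omega_n|\geq n$, and so
\begin{equation}\label{e.growth}
|W_n|\geq|F_n|\geq(|\Omega_n|!)^2\geq2|\Omega_n|\geq 2n .
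\end{equation}

We regard $p\in W_n$ as a function on $[0,n]$. For finite $K\subseteq\nat$ let $F_K=\prod_{j\in K}F_j$. If $a\in\prod_{j\in\nat}F_j$ and $p\in F_K$, then $a\cdot p$ stands for the product $(a\res K)\,p$ in $F_K$.

For $x\in\cantor$ and $\pi\in S(\Omega_n)$, the \emph{record} $\rec_n(x,\pi)\in F_n$ is given by
\[
\rec_n(x,\pi)_S=\begin{cases}\pi&\text{if }x\res n\in S,\\ \id&\text{otherwise.}\end{cases}
\]
The index $S$ is there so that we can tell which records are needed to produce a given element. For $e\in F_n$ let
\[
\supp(e)=\{\sigma\in{}^n2 : e_S\neq e_{S\setminus\{\sigma\}}\text{ for some }S\subseteq{}^n2\}.
\]

\begin{lemma}\label{l.supp}
Suppose $e\in F_n$ is in the group generated by records $\rec_n(x_i,\pi_i)$, $i\in I$. Then $\supp(e)\subseteq\{x_i\res n : i\in I\}$, and $e$ is in the group generated by those of these records for which $x_i\res n\in\supp(e)$.
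\end{lemma}

\begin{proof}
Write $e$ as a word in the records. Then $e_S$ is the value of the same word in the $\pi_i$, after deleting each letter $i$ with $x_i\res n\notin S$. This gives the first assertion. Removing the elements of $S\setminus\supp(e)$ one at a time, we see that $e_S=e_{S\cap\supp(e)}$ for all $S$. So deleting the letters with $x_i\res n\notin\supp(e)$ does not change $e$.
\end{proof}

\subsection{Surgery on fibres}

A \emph{link} $\lambda$ consists of a \emph{lower level} $s$, an \emph{upper level} $t\geq s$, a set $K\subseteq[0,s]$ of \emph{kept} coordinates, a \emph{twist} $r\in F_K$, and one or two pairs $(q,q')$ with $q\in F_{[0,s]\setminus K}$ and $q'\in F_{[0,t]\setminus K}$. We call $q$ and $q'$ \emph{ports}. Only the following three kinds of link are allowed.
\begin{itemize}
\item A \emph{ladder} has $s<t$, $K=[0,s]$, and one pair. (So $q$ is empty.)
\item A \emph{loop} has $s=t$, $K=[0,s]\setminus\{j\}$ for some $j<s$, and one pair of distinct ports $q,q'\in F_j$. We call $j$ its \emph{test coordinate}.
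\item A \emph{bridge} has $s<t$ and two pairs $(q_0,q_0')$, $(q_1,q_1')$ with $q_0\neq q_1$ and $q_0'\neq q_1'$.
\end{itemize}
A link acts on $\Omega$ as an involution. For each of its pairs $(q,q')$ and each $u\in F_K$ it exchanges the points
\[
u\cup q\in W_s\qquad\text{and}\qquad (ur)\cup q'\in W_t ,
\]
and it fixes all other points. Note that both pairs of a bridge use the same twist.

A \emph{plan} is a tuple $P=(x,Z,\pi,\Lambda)$ consisting of a \emph{code} $x\in\cantor$, a small set $Z$, a permutation $\pi\in S(\Omega_{n_0})$ for some $n_0$ with $[0,n_0)\subseteq Z$, and a possibly empty set $\Lambda$ of links, such that:
\begin{enumerate}[label=(P\arabic*)]
\item\label{p.disjoint} the intervals $[s,t]$ of the links are pairwise disjoint subsets of $Z\setminus[0,n_0)$;
\item\label{p.sleep} $[0,t]\setminus K\subseteq Z$ for each link;
\item\label{p.keep} each $j\notin Z$ is kept by almost all links;
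\item\label{p.site} $s\in D(x)$ for each link, and also $t\in D(x)$ for each bridge.
\end{enumerate}
We say $P$ is \emph{asleep} at the elements of $Z$, and write $x_P$ and $Z_P$ when necessary.

A plan $P$ determines $g=g_P\in S(\Omega)$ and $a=a_P\in\prod_jF_j$ by a simultaneous recursion. Let
\[
a(j)=\begin{cases}1&\text{if }j\in Z,\\ \rec_j(x,g\res\Omega_j)&\text{if }j\notin Z.\end{cases}
\]
Let $g\res\Omega_{n_0}=\pi$, and for $p\in W_n$ with $n\geq n_0$ let
\[
g(p)=\begin{cases}\lambda(a\cdot p)&\text{if $n$ is the lower or upper level of }\lambda\in\Lambda,\\ a\cdot p&\text{if there is no such }\lambda.\end{cases}
\]
This is legitimate. To define $g\res W_n$ we only need $a\res[0,n]$. If $j\notin Z$, then $j\geq n_0$ and by \ref{p.disjoint} every link lies entirely below or entirely above $j$. Hence $g\res\Omega_j$ is a permutation of $\Omega_j$, and it is known before $a(j)$ is needed. Observe that $a(j)$ is always a record with code $x$, since $1=\rec_j(x,\id)$.

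\begin{lemma}\label{l.surgery}
Suppose a plan is given except for its twists. For each link, let $m\in W_s$ and $m'\in W_t$ extend the two ports of its first pair. Then the twists can be chosen so that $g(m)=m'$ for every link.

If the link is a bridge, and $p\in W_s$, $p'\in W_t$ extend the ports of its second pair and satisfy $p\res K=m\res K$ and $p'\res K=m'\res K$, then also $g(p)=p'$.
\end{lemma}

\begin{proof}
Choose the twists in order of increasing level. When we reach a link with lower level $s$, the values $a\res[0,s]$ are already determined, as they depend only on $x$, $Z$, $\pi$ and the links below $s$. Let $r=(a\cdot(m\res K))^{-1}(m'\res K)$. By \ref{p.sleep}, multiplication by $a$ does not change the ports, and both assertions follow.
\end{proof}

For a set $\tau$ of plans write
\[
G(\tau)=\langle g_P : P\in\tau\rangle\leq S(\Omega),\qquad A_j(\tau)=\langle a_P(j) : P\in\tau\rangle\leq F_j,
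\]
and let $Z(\tau)=\bigcup_{P\in\tau}Z_P$. If $\tau$ is finite, $Z(\tau)$ is small.

\begin{lemma}\label{l.hom}
For any set $\Pl$ of plans, $g_P\mapsto a_P$ extends to a homomorphism $\gamma\mapsto a_\gamma$ from $G(\Pl)$ to $\prod_jF_j$. For each $\gamma\in G(\Pl)$:
\begin{enumerate}[(a)]
\item $\{n : \gamma(p)=a_\gamma\cdot p\text{ for all }p\in W_n\}\in\U$;
\item if $\gamma\neq\id$, then $\{n : a_\gamma(n)\neq1\}\in\U$.
\end{enumerate}
In particular $G(\Pl)$ is residually finite.
\end{lemma}

\begin{proof}
Let $\tau\subseteq\Pl$ be finite and $n\notin Z(\tau)$. For $P\in\tau$, the permutation $g_P$ acts on $W_n$ as left multiplication by $a_P$. Since $n$ can be arbitrarily large, every relation among these $g_P$ holds among the $a_P$. This gives the homomorphism, and (a). Moreover, if $\gamma\in G(\tau)$, then $\gamma$ preserves $\Omega_n$ and the component of $a_\gamma(n)$ at $S={}^n2$ is $\gamma\res\Omega_n$. This gives (b).
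\end{proof}

\subsection{Three roads to maximality}

A loop with test coordinate $j$ and ports $q,q'$ is \emph{open for} $\tau$ if
\[
q'q^{-1}\notin A_j(\tau).
\]
A set $\Pl$ of plans, with a well-ordering $\prec$, is \emph{admissible} if:
\begin{enumerate}[label=(\Roman*)]
\item\label{a.codes} distinct plans in $\Pl$ have distinct codes;
\item\label{a.ladder} if $P\prec Q$, then only finitely many ladders of $P$ have their upper level in $D(x_Q)$;
\item\label{a.loop} if $P\in\Pl$ and $\tau\subseteq\Pl$ is finite, then almost all loops of $P$ are open for $\tau$.
\end{enumerate}

\begin{proposition}\label{p.admissible}
If $\Pl$ is admissible, then $G(\Pl)$ is locally finite and cofinitary.
\end{proposition}

We prove this in Section~\ref{s.finite}, using nothing else from the present subsection. First we show that admissibility leaves enough room to achieve maximality. The following dichotomy will decide whether a permutation is caught.

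\begin{lemma}\label{l.dichotomy}
Let $S_j\subseteq{}^j2$ for $j\in\nat$. At least one of the following holds.
\begin{enumerate}[(i)]
\item There is an infinite $J\subseteq\nat$ such that for every finite $Y\subseteq\cantor$ we have $S_j\not\subseteq Y\res j$ for almost all $j\in J$.
\item There is a finite $Y\subseteq\cantor$ such that $\{j : S_j\subseteq Y\res j\}\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the numbers $|S_j|$ are unbounded, (i) is clear. Otherwise there is $k$ such that $S_j=\{\sigma^1_j,\dots,\sigma^k_j\}$ for all $j$ in some set in $\U$. Let $y^l\in\cantor$ be the pointwise $\U$-limit of the $\sigma^l_j$. If (ii) fails for $Y=\{y^1,\dots,y^k\}$, then there is $l$ such that $\{j : \sigma^l_j\neq y^l\res j\}\in\U$. In this set choose an infinite $J$ along which $\sigma^l_j$ converges to $y^l$. Each $y\in\cantor$ extends $\sigma^l_j$ for only finitely many $j\in J$, so (i) holds.
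\end{proof}

The next proposition deals with a single permutation. It also names a finite set $Y$ of codes which later plans must stay away from.

\begin{proposition}\label{p.step}
Let $\Pl$ be admissible, let $x\in\cantor$ be different from all codes in $\Pl$, and let $f\in S(\Omega)$. There are a plan $P$ with code $x$ and a finite set $Y\subseteq\cantor$ such that:
\begin{enumerate}[(a)]
\item if some cofinitary group contains both $G(\Pl\cup\{P\})$ and $f$, then $f\in G(\Pl\cup\{P\})$;
\item if $y\notin Y$, then only finitely many ladders of $P$ have their upper level in $D(y)$;
\item if $\tau$ is a finite set of plans, each of which lies in $\Pl\cup\{P\}$ or has its code outside $Y$, then almost all loops of $P$ are open for $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that (a) holds whenever $g_P$ agrees with $f$ at infinitely many points. Unless another choice is specified, $n_0=0$ and $\pi$ is empty.

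\medskip
\emph{Case 1: For infinitely many $s\in D(x)$, some point of $W_s$ is sent by $f$ to a block of higher level.}

Choose $s_0<t_0<s_1<t_1<\dots$ and $m_i\in W_{s_i}$ such that $s_i\in D(x)$ and $f(m_i)\in W_{t_i}$. If some $D(y)$ contains infinitely many $t_i$, pass to a subsequence so that it contains all of them, and let $Y=\{y\}$. Otherwise let $Y=\emptyset$. Passing to a further subsequence, make $Z=\bigcup_i[s_i,t_i]$ small.

Let $P$ have a ladder from $s_i$ to $t_i$ with port $f(m_i)\res(s_i,t_i]$ for each $i$. Conditions \ref{p.disjoint}--\ref{p.site} are clear. By Lemma~\ref{l.surgery} choose the twists so that $g_P(m_i)=f(m_i)$. Then (a) and (b) hold, and (c) is vacuous.

\medskip
From now on assume that Case 1 fails. By \eqref{e.growth}, for almost all $s\in D(x)$, at least half of the points of $W_s$ are sent by $f$ into $W_s$. Using the pigeonhole principle at each step, choose $d(k)\in F_k$ and infinite sets $D(x)\supseteq D_0\supseteq D_1\supseteq\dots$ with $\min D_k>k$, such that for all $s\in D_k$ the set
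\[
X_{s,k}=\{m\in W_s : f(m)\in W_s\text{ and }f(m)(j)=d(j)\,m(j)\text{ for all }j\leq k\}
\]
satisfies
\begin{equation}\label{e.density}
|X_{s,k}|\geq\frac{|W_s|}{2|W_k|}.
\end{equation}
Apply Lemma~\ref{l.dichotomy} to $S_j=\supp(d(j))$. If (i) holds, fix $J$ as there and let $Y=\emptyset$. If not, fix $Y$ as in (ii), and let
\[
\tau_0=\{Q\in\Pl : x_Q\in Y\},\qquad J=\{j : S_j\subseteq Y\res j\text{ and }d(j)\notin A_j(\tau_0)\}.
\]
By \ref{a.codes}, $\tau_0$ is finite.

\medskip
\emph{Case 2: Either \textup{(i)} holds, or it fails and $J\in\U$.}

We first check the following. Let $\tau$ be a finite set of plans, each of which lies in $\Pl$ or has its code outside $Y$. Then
\begin{equation}\label{e.wild}
d(j)\notin A_j(\tau)\quad\text{for almost all }j\in J.
\end{equation}
If (i) holds, this follows from the first assertion of Lemma~\ref{l.supp}. Otherwise, let $j\in J$ be so large that the reals in $Y\cup\{x_Q : Q\in\tau\}$ have distinct restrictions to $j$. If $d(j)\in A_j(\tau)$, then by Lemma~\ref{l.supp}, $d(j)$ is in the group generated by the $a_Q(j)$ with $Q\in\tau$ and $x_Q\res j\in S_j\subseteq Y\res j$. All such $Q$ belong to $\tau_0$, which contradicts $j\in J$.

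Taking $\tau=\emptyset$ we see that $d(j)\neq1$ for almost all $j\in J$. Choose $j_0<s_0<j_1<s_1<\dots$ and points $m_i$ such that
\[
j_i\in J,\qquad d(j_i)\neq1,\qquad s_i\in D_{j_i},\qquad m_i\in X_{s_i,j_i}.
\]
Passing to a subsequence, make $Z=\bigcup_i\{j_i,s_i\}$ small. Let $P$ have a loop at each level $s_i$, with test coordinate $j_i$ and ports $q=m_i(j_i)$ and $q'=f(m_i)(j_i)=d(j_i)q$. Again \ref{p.disjoint}--\ref{p.site} are clear, and we choose the twists so that $g_P(m_i)=f(m_i)$.

Then (a) holds and (b) is vacuous. Since $P$ is asleep at $j_i$, we have $A_{j_i}(\tau)=A_{j_i}(\tau\setminus\{P\})$. So (c) follows from \eqref{e.wild}.

\medskip
\emph{Case 3: \textup{(i)} fails and $J\notin\U$.}

This is the case in which $f$ is caught: $d(j)\in A_j(\tau_0)$ for $\U$-almost all $j$. By Proposition~\ref{p.admissible}, $G(\tau_0)$ is finite. So there is $w\in G(\tau_0)$ such that
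\[
B=\{j : d(j)=a_w(j)\}\in\U .
\]
Let $h=w^{-1}f$. If $h$ has infinitely many fixed points, then any cofinitary group containing $w$ and $f$ has $f=w$, and the plan $P=(x,\emptyset,\emptyset,\emptyset)$ will do. So assume $h$ has only finitely many fixed points.

\begin{claim}\label{c.points}
For every $k$ and almost all $s\in D_k$ there is $m\in W_s$ such that $h(m)\in W_s$, $h(m)\neq m$, and $h(m)$ agrees with $m$ on $B\cap[0,k]$.
\end{claim}

\begin{proof}[Proof of claim]
Let $Q\in\tau_0$. As $x\neq x_Q$, almost all $s\in D_k$ lie outside $D(x_Q)$. By \ref{p.site}, such an $s$ can be a level of a link of $Q$ only by being the upper level of a ladder. That ladder moves at most $|W_s|/|F_s|$ points of $W_s$. So for large $s\in D_k$, $g_Q$ agrees with left multiplication by $a_Q$ on all but $|W_s|/|F_s|$ points of $W_s$.

Since $G(\tau_0)$ is finite, $w^{-1}$ is a product of some number $\ell$ of these generators. It therefore agrees with left multiplication by $a_w^{-1}$ on all but $\ell\,|W_s|/|F_s|$ points of $W_s$. For large $s$ this number is less than $|X_{s,k}|$, by \eqref{e.growth} and \eqref{e.density}. So there is $m\in X_{s,k}$ with $h(m)=a_w^{-1}\cdot f(m)$. For $j\in B\cap[0,k]$ we get $h(m)(j)=a_w(j)^{-1}d(j)\,m(j)=m(j)$. Finally $h(m)\neq m$ if $s$ is large.
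\end{proof}

Fix $p\in\Omega$ with $h(p)\neq p$, and $n_0\geq3$ with $p,h(p)\in\Omega_{n_0}$. Let $\pi\in S(\Omega_{n_0})$ fix $p$ and move $h(p)$. By the claim, choose
\[
n_0\leq k_0<s_0<t_0<k_1<s_1<t_1<\dots
\]
with $s_i,t_i\in D_{k_i}$, and points $m_i\in W_{s_i}$, $m_i'\in W_{t_i}$ which satisfy its conclusion for $k=k_i$. Passing to a subsequence, make $\bigcup_i(k_i,t_i]$ small. Then the set
\[
Z=[0,n_0)\cup(\nat\setminus B)\cup\bigcup_i(k_i,t_i]
\]
is small as well.

Let $P$ have a bridge from $s_i$ to $t_i$ for each $i$, keeping $K_i=B\cap[0,k_i]$. The ports of its first pair are the parts of $m_i$ and $m_i'$ outside $K_i$. The ports of its second pair are the parts of $h(m_i)$ and $h(m_i')$ outside $K_i$. By the claim this is indeed a bridge. Conditions \ref{p.disjoint}--\ref{p.site} hold by the choice of $Z$, and (b) and (c) are vacuous.

By Lemma~\ref{l.surgery} choose the twists so that $g=g_P$ satisfies
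\[
g(m_i)=m_i'\qquad\text{and}\qquad g(h(m_i))=h(m_i') .
\]
Then $gh$ and $hg$ agree at every $m_i$. On the other hand $gh(p)\neq h(p)=hg(p)$. So no cofinitary group contains $g$, $w$ and $f$, and (a) holds.
\end{proof}

\begin{corollary}\label{c.exists}
There is a locally finite maximal cofinitary group.
\end{corollary}

\begin{proof}
Enumerate $S(\Omega)$ as $(f_\alpha)_{\alpha<\cont}$. We choose plans $P_\alpha$ with codes $x_\alpha$, and finite sets $Y_\alpha\subseteq\cantor$, by recursion on $\alpha$. At stage $\alpha$ pick
\[
x_\alpha\notin\bigcup_{\beta<\alpha}\big(\{x_\beta\}\cup Y_\beta\big),
\]
which is possible because this union has size less than $\cont$. Then apply Proposition~\ref{p.step} to $\{P_\beta : \beta<\alpha\}$, $x_\alpha$ and $f_\alpha$ to obtain $P_\alpha$ and $Y_\alpha$.

Order the plans by their indices. Every plan later than $P_\beta$ has its code outside $Y_\beta$. So at each stage, and at the end, (b) gives \ref{a.ladder} and (c) gives \ref{a.loop}. Thus the recursion can be carried out, and $\Pl=\{P_\alpha : \alpha<\cont\}$ is admissible. By Proposition~\ref{p.admissible}, $G(\Pl)$ is locally finite and cofinitary. By (a), it contains every element of every cofinitary group extending it.
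\end{proof}

\subsection{Local finiteness and cofinitariness}\label{s.finite}

We now prove Proposition~\ref{p.admissible}. Fix an admissible $\Pl$ and a finite $\tau\subseteq\Pl$, and let $\nu=|\tau|$. We show that $G(\tau)$ is finite and cofinitary by induction on $\nu$. The case $\nu=0$ is trivial. So assume $\nu\geq 1$, and fix $M$ such that $|G(\tau')|\leq M$ for all $\tau'\subsetneq\tau$.

By admissibility we can choose $n^*\notin Z(\tau)$ so large that:
\begin{itemize}
\item the sets $D(x_P)\setminus[0,n^*)$, for $P\in\tau$, are pairwise disjoint;
\item if $P\prec Q$ are in $\tau$, no ladder of $P$ has its upper level in $D(x_Q)\setminus[0,n^*)$;
\item every loop of a plan in $\tau$ which lies above $n^*$ is open for $\tau$.
\end{itemize}
The finite set $\Omega_{n^*}$ is $G(\tau)$-invariant. On its complement, each $g_P$ with $P\in\tau$ acts as left multiplication by $a_P$, followed by the links of $P$ above $n^*$. From now on \emph{level} means a level $\geq n^*$, and \emph{link} means a link of a plan in $\tau$ which lies above $n^*$.

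By \ref{p.disjoint}, \ref{p.site} and the choice of $n^*$ we have:
\begin{enumerate}[(1)]
\item each level is the lower level of at most one link, and the upper level of at most $\nu$ links;
\item the upper level of a bridge is not the lower level of any link;
\item if the upper level of a ladder of $P$ is the lower level of a link of $Q$, then $Q\prec P$.
\end{enumerate}
Start at any level and climb along ladders and bridges for as long as possible. By (1) the route is unique, and by (2) and (3) it ends after at most $\nu$ steps, at a level which we call the \emph{top}. The levels with a given top form a finite set, a \emph{cluster}. By (1), a cluster has at most one loop, and this can only be at its top. By (2), a cluster with a loop has no bridge.

\medskip

We divide the blocks into \emph{cells}. In a cluster without a loop, the cells are just the blocks. Suppose the cluster has a loop, with test coordinate $j$. Then its blocks $W_n$ with $n<j$ are cells, and each of its blocks $W_n$ with $n\geq j$ is divided into the cells
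\[
\{p\in W_n : p(j)\in A_j(\tau)z\},\qquad z\in F_j .
\]
Every cell is invariant under left multiplication by $a_P$, for $P\in\tau$.

Join two cells by an \emph{edge} if some link moves a point of one into the other. The edge inherits the levels, kept set, twist and ports of this link. A \emph{system} is the union of the cells in a connected component of the resulting graph. Systems are finite and $G(\tau)$-invariant, and they partition $\Omega\setminus\Omega_{n^*}$.

\begin{claim}\label{c.tree}
The cells and edges of a system form a tree with at most $c=2(\nu+1)^\nu$ vertices.
\end{claim}

\begin{proof}[Proof of claim]
We first check that a ladder or bridge sends each cell at its lower level into a single cell, and distinct cells into distinct cells. (For a bridge we only mean the points which it moves.) This is trivial in a cluster without a loop. So consider a ladder with lower level $s$ in a cluster whose loop has test coordinate $j$. If $s\geq j$, the ladder acts on coordinate $j$ by a right translation, which permutes the cosets $A_j(\tau)z$. If $s<j$, then $W_s$ is one cell, and coordinate $j$ of its image, if present, is prescribed by the port.

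So every cell below the top has exactly one edge going up, and every cell has at most $\nu$ edges going down. Apart from the loop, the cells of a cluster therefore form disjoint trees, each containing exactly one top cell. These trees have height at most $\nu$, and so at most $(\nu+1)^\nu$ vertices. The loop, if there is one, contributes a single edge. Because the loop is open for $\tau$, this edge joins two \emph{different} top cells.
\end{proof}

Given a system $\Sigma$, let $K_\Sigma$ be the intersection of the kept sets of its edges. If $\Sigma$ is a single cell, of level $n$, let $K_\Sigma=[0,n]$. In either case $K_\Sigma\subseteq[0,n]$ whenever $\Sigma$ meets $W_n$.

The next claim is the heart of the proof. It says that the action on $\Sigma$ embeds into the product of the default action and an action with orbits of bounded size.

\begin{claim}\label{c.product}
Let $N=c\,\big((4c+1)M\big)^{8^c}$. For every system $\Sigma$ there are a $G(\tau)$-set $\Theta$, all of whose orbits have size at most $N$, and an injective map
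\[
(\varphi,\theta)\colon\Sigma\to F_{K_\Sigma}\times\Theta
\]
such that $\varphi(\gamma p)=a_\gamma\cdot\varphi(p)$ and $\theta(\gamma p)=\gamma\,\theta(p)$ for all $\gamma\in G(\tau)$ and $p\in\Sigma$.
\end{claim}

\begin{proof}[Proof of claim]
We begin by removing the twists. Assign to each cell $E\subseteq W_n$ of $\Sigma$ an element $\eta_E\in W_n$ in such a way that
\[
\eta_E\res K=r\,(\eta_{E'}\res K)
\]
for each edge, where $K$ is its kept set, $r$ is its twist, and the link takes points $u\cup q\in E$ to points $(ur)\cup q'\in E'$. This can be done one cell at a time, because the cells form a tree.

For $p\in E$ let $\hat p=p\,\eta_E$. Multiplying $p$ on the left by $a_P$ multiplies $\hat p$ on the left by $a_P$. Crossing an edge with kept set $K$, in either direction, leaves $\hat p\res K$ unchanged. It sets the other coordinates of $\hat p$ to one of at most four values depending only on the edge, namely the ports multiplied on the right by $\eta_E$ or $\eta_{E'}$. Call these values \emph{corrected ports}.

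For $p\in E\subseteq W_n$ define
\[
\varphi(p)=\hat p\res K_\Sigma,\qquad\theta(p)=\big(E,\ \hat p\res([0,n]\setminus K_\Sigma)\big),
\]
and let $\Theta=\theta[\Sigma]$. Clearly $(\varphi,\theta)$ is injective. Since every edge keeps $K_\Sigma$, the formula for $\varphi(\gamma p)$ holds. Whether a link moves $p$, and along which edge and pair, depends only on the cell of $p$ and on coordinates which that link does not keep. So $\theta(g_Pp)$ depends only on $P$ and $\theta(p)$. As $\Sigma$ is finite, this induces an action of $G(\tau)$ on $\Theta$.

It remains to bound the orbits. We may assume $\Sigma$ has at least one edge. Let $t^*$ be its top level. Partition $[0,t^*]\setminus K_\Sigma$ according to membership in the sets $K$, $[0,s]$ and $[0,t]$ belonging to the edges of $\Sigma$. This gives at most $8^c$ pieces.

We show that on each piece $I$, some member of $\tau$ is asleep throughout. Let $i\in I$, and take an edge which does not keep $i$. If its upper level is below $i$, climb on from there towards the top until reaching an edge with $s<i\leq t$. Either way we find an edge with $i\in[0,t]\setminus K$, and then $I\subseteq[0,t]\setminus K$. By \ref{p.sleep}, the plan $Q$ to which this edge belongs is asleep on $I$. Consequently the group
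\[
A_I=\langle a_P\res I : P\in\tau\rangle\leq F_I
\]
is a homomorphic image of $G(\tau\setminus\{Q\})$, by Lemma~\ref{l.hom}. So $|A_I|\leq M$.

Now fix $p_0\in\Sigma$. Let $V_I\subseteq F_I$ consist of the restrictions to $I$ of $\hat p_0$ and of the corrected ports, in so far as these are defined on $I$. Then $|V_I|\leq4c+1$. Consider the following property of $p\in\Sigma$:
\[
\hat p\res I\in A_IV_I\quad\text{for every piece $I$ on which $\hat p$ is defined.}
\]
It holds for $p_0$, and it is preserved under left multiplication by each $a_P$. It is also preserved when an edge is crossed, since then each piece is either left unchanged, or dropped, or set to the restriction of a corrected port. So it holds throughout the orbit of $p_0$. On this orbit, therefore, $\theta$ takes at most $c\,((4c+1)M)^{8^c}=N$ values.
\end{proof}

\begin{claim}
$G(\tau)$ is finite.
\end{claim}

\begin{proof}[Proof of claim]
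Let $N'=\max(N,M,|\Omega_{n^*}|)$. Let $\mathbb F(\tau)$ be the free group on $\tau$, acting on $\Omega$ by $P\mapsto g_P$. Let $R$ be the intersection of the kernels of all homomorphisms from $\mathbb F(\tau)$ to the symmetric group of degree $N'$. There are only finitely many of these, so $R$ has finite index. It thus suffices to prove that each $\omega\in R$ acts trivially on $\Omega$.

We show by induction on $n\in\nat$ that $a_\omega(n)=1$ and that $\omega$ fixes $W_n$ pointwise. Suppose this holds below $n$. Then $\omega$ fixes $\Omega_n$ pointwise. For $S\subseteq{}^n2$ let
\[
\tau_S=\{P\in\tau : n\notin Z_P\text{ and }x_P\res n\in S\},
\]
and let $\omega_S$ be obtained from $\omega$ by deleting all letters outside $\tau_S$. The component $a_\omega(n)_S$ is the permutation of $\Omega_n$ induced by $\omega_S$. If $\tau_S=\tau$, it is the identity by the inductive hypothesis. If $\tau_S\neq\tau$, then deleting letters defines a homomorphism from $\mathbb F(\tau)$ to $G(\tau_S)$, a group of order at most $N'$, and this homomorphism kills $\omega$. Hence $a_\omega(n)=1$.

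If $n<n^*$, then $\omega$ fixes $W_n$ pointwise because $|\Omega_{n^*}|\leq N'$. Otherwise let $p\in W_n$ belong to the system $\Sigma$, and apply Claim~\ref{c.product}. We have $\theta(\omega p)=\theta(p)$ because $\omega\in R$. We have $\varphi(\omega p)=\varphi(p)$ because $K_\Sigma\subseteq[0,n]$ and $a_\omega$ is trivial on $[0,n]$. So $\omega p=p$.
\end{proof}

Finally, let $\gamma\in G(\tau)$ be different from the identity. By Lemma~\ref{l.hom} there is $j\notin Z(\tau)$ with $a_\gamma(j)\neq1$. By \ref{p.keep}, almost all links keep $j$. Each link gives rise to only finitely many edges, so $j\in K_\Sigma$ for almost all systems $\Sigma$. In such a system $\gamma$ has no fixed point, since
\[
\varphi(\gamma p)(j)=a_\gamma(j)\,\varphi(p)(j)\neq\varphi(p)(j).
\]
The remaining systems, together with $\Omega_{n^*}$, contain only finitely many points. So $G(\tau)$ is cofinitary. This completes the induction, and the proof of Proposition~\ref{p.admissible}.\qed

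\section{A few more generators, many more groups}\label{s.many}

The set $\Omega$ and its blocks do not depend on $\U$. We now add enough generators to make the group remember $\U$, which yields the second half of Theorem~\ref{t.main}.

\begin{proposition}\label{p.many}
For each non-principal ultrafilter $\U$ there is a locally finite, residually finite, highly transitive MCG $G_\U\leq S(\Omega)$ such that the following are equivalent for $Z\subseteq\nat$.
\begin{enumerate}[(a)]
\item $Z\notin\U$.
\item There are $\gamma\in G_\U\setminus\{\id\}$ and $b\in\prod_jF_j$ such that $b(j)=1$ for all $j\in Z$, and $\gamma(p)=b\cdot p$ for almost all $p\in\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Enumerate as $(Z_\alpha,\pi_\alpha)_{\alpha<\cont}$ all pairs $(Z,\pi)$ such that $Z$ is small and, for some $n$, $\pi\in S(\Omega_n)$ and $[0,n)\subseteq Z$. Repeat the recursion from Corollary~\ref{c.exists}, but begin stage $\alpha$ by adding the plan $(y_\alpha,Z_\alpha,\pi_\alpha,\emptyset)$. Here $y_\alpha$, like $x_\alpha$, is chosen to be different from all earlier codes and to lie outside all earlier $Y_\beta$. The new plans have no links, so the family remains admissible. Let $G_\U$ be the group it generates.

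As before, $G_\U$ is a locally finite MCG, and it is residually finite by Lemma~\ref{l.hom}. Every permutation of every $\Omega_n$ extends to an element of $G_\U$, so $G_\U$ is highly transitive.

If $Z$ is small, take one of the new plans which is asleep on $Z\cup[0,2)$ and has $\id\neq\pi\in S(\Omega_2)$. Its generator witnesses (b). Conversely, let $\gamma$ and $b$ witness (b). By Lemma~\ref{l.hom}(a), $b$ and $a_\gamma$ act in the same way on infinitely many blocks, so $b=a_\gamma$. By Lemma~\ref{l.hom}(b), $Z$ is small.
\end{proof}

\begin{corollary}
Theorem~\ref{t.main} holds.
\end{corollary}

\begin{proof}
By Proposition~\ref{p.many}, distinct ultrafilters give distinct groups. There are $2^{\cont}$ non-principal ultrafilters on $\nat$ \cite[Theorem 7.6]{jech}, and a subgroup of $S(\Omega)$ has at most $\cont$ conjugates.
\end{proof}

\begin{remark}\label{r.comparison}
The strategy of this paper is that of Horowitz and Shelah \cite{hs-mcg}, in the form given to it by Schrittesser \cite{schrittesser}. From there I have taken the rapidly growing blocks on which finite groups act by multiplication, the labelling of generators by branches, the almost disjoint sets of surgery sites, the need to make the sites of different generators cooperate, and the case distinction between caught and uncaught permutations. Lemma~\ref{l.dichotomy} is a relative of the Ramsey-type dichotomy which they use for that case distinction.

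The changes are forced by the presence of relations. In \cite{schrittesser} the abstract group is fixed beforehand, and surgery changes a generator at three points per site. Here the relations are known only after the fact, which is why the blocks carry records, and surgery has to move whole fibres. The sleeping sets, the use of the ultrafilter to keep them apart from the recording coordinates, and the commutator argument in Case 3 have no counterpart there. I do not use the proof in \cite{kastermans-iso}.
\end{remark}

\section{An open question}\label{s.question}

None of the groups $G_\U$ is analytic. Otherwise $\U$ would be co-analytic by Proposition~\ref{p.many}, whereas a non-principal ultrafilter does not have the Baire property (see \cite{kechris}).

The ultrafilter enters for a definite reason. To catch a fast-growing permutation, a generator must sleep on long intervals, and yet any finitely many generators must be awake together infinitely often. I do not know whether this is a feature of the problem or only of the proof.

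\begin{question}
Is there a Borel locally finite maximal cofinitary group? Does $\ZF$ prove that some maximal cofinitary group is locally finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{adeleke} S.~A. Adeleke, \emph{Embeddings of infinite permutation groups in sharp, highly transitive, and homogeneous groups}, Proc. Edinburgh Math. Soc. \textbf{31} (1988), 169--178.

\bibitem{cameron} P.~J. Cameron, \emph{Cofinitary permutation groups}, Bull. London Math. Soc. \textbf{28} (1996), 113--140.

\bibitem{hs-med} H. Horowitz and S. Shelah, \emph{A Borel maximal eventually different family}, arXiv:1605.07123.

\bibitem{hs-mcg} H. Horowitz and S. Shelah, \emph{A Borel maximal cofinitary group}, arXiv:1610.01344.

\bibitem{jech} T. Jech, \emph{Set theory}, third millennium ed., Springer, 2003.

\bibitem{kastermans-complexity} B. Kastermans, \emph{The complexity of maximal cofinitary groups}, Proc. Amer. Math. Soc. \textbf{137} (2009), 307--316.

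\bibitem{kastermans-iso} B. Kastermans, \emph{Isomorphism types of maximal cofinitary groups}, Bull. Symbolic Logic \textbf{15} (2009), 300--319.

\bibitem{kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{mcdonald} L. McDonald, \emph{Maximal eventually different families of computable functions}, arXiv:2607.17512.

\bibitem{mejak-schrittesser} S. Mejak and D. Schrittesser, \emph{Definability of maximal cofinitary groups}, preprint.

\bibitem{schembecker-iso} L. Schembecker, \emph{Isomorphism types of definable (maximal) cofinitary groups}, preprint.

\bibitem{schembecker-prod} L. Schembecker, \emph{Productivity of maximal eventually different families}, arXiv:2606.18137.

\bibitem{schrittesser} D. Schrittesser, \emph{Constructing maximal cofinitary groups}, arXiv preprint, 2021.

\bibitem{truss} J.~K. Truss, \emph{Embeddings of infinite permutation groups}, Proceedings of Groups--St Andrews 1985, London Math. Soc. Lecture Note Ser., vol. 121, Cambridge Univ. Press, 1986, pp. 335--351.

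\end{thebibliography}

\end{document}
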